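\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\ba{{\mathbf a}}\def\bh{{\mathbf h}}\def\bm{{\mathbf m}}\def\bn{{\mathbf n}}
\def\br{{\mathbf r}}\def\bx{{\mathbf x}}\def\by{{\mathbf y}}\def\bF{{\mathbf F}}
\def\balp{{\boldsymbol\alpha}}\def\bbet{{\boldsymbol\beta}}
\def\bgam{{\boldsymbol\gamma}}\def\btet{{\boldsymbol\theta}}
\def\T{\mathbb T}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\calC{{\mathcal C}}\def\calJ{{\mathcal J}}\def\calP{{\mathcal P}}
\def\frM{{\mathfrak M}}\def\frm{{\mathfrak m}}\def\frN{{\mathfrak N}}
\def\frn{{\mathfrak n}}\def\frS{{\mathfrak S}}\def\frJ{{\mathfrak J}}
\def\eps{\varepsilon}\def\Lam{\Lambda}
\def\le{\leqslant}\def\ge{\geqslant}\def\d{\,{\rm d}}
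\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\card}{card}

\begin{document}
\title[Optimal mean value estimates]{Optimal mean value estimates for arbitrary numbers of cubic and quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L15, 11D45, 11L07, 11P55}
\keywords{Exponential sums, Hardy--Littlewood method}

\begin{abstract}
We prove the expected asymptotic formula for highly non-singular systems of $v$ cubic and $u\ge1$ quadratic diagonal equations in at least $6v+4u+1$ variables, with no relation imposed between $u$ and $v$. The underlying main conjecture on mean values is established for every highly non-singular system of degree at most three that contains a quadratic equation or two linear equations. We also establish it for two families of arbitrary degree, in one of which any of the intermediate degrees above two may be absent.
\end{abstract}
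\maketitle

\section{Introduction}\label{S1}
The circle method handles a system of diagonal equations of total degree $K$ in $2K+1$ variables once the associated mean values are known to exhibit square-root cancellation. This number of variables is the convexity barrier. Brandes and Wooley \cite{BrW} reached it for systems of cubic and quadratic equations having at least three quadratic equations for each cubic one. In this paper we remove the restriction on the proportions altogether.

Let $\mathcal N_{s,v,u}(X)$ be the number of integer points $\bx\in[-X,X]^s$ satisfying
\begin{equation}\label{1.1}
\sum_{j=1}^s c_{i,j}^{(3)}x_j^3=0\quad(1\le i\le v),\qquad
\sum_{j=1}^s c_{i,j}^{(2)}x_j^2=0\quad(1\le i\le u).
\end{equation}
All coefficients are integers. A matrix with $r$ rows is \emph{highly non-singular} if every set of at most $r$ of its columns is linearly independent.

\begin{theorem}\label{T1.1}
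Let $u\ge1$, $v\ge0$ and $s\ge6v+4u+1$, and suppose that the matrices $(c_{i,j}^{(2)})$ and $(c_{i,j}^{(3)})$ are highly non-singular. Then, for some $\calC\ge0$ and $\delta>0$,
\[
\mathcal N_{s,v,u}(X)=\calC X^{s-3v-2u}+O(X^{s-3v-2u-\delta}).
\]
The constant $\calC$ is positive when \eqref{1.1} has a non-singular solution over $\R$ and over every $\Q_p$.
\end{theorem}

For $u\ge3v$ this is \cite[Theorem 1.1]{BrW}. Earlier, Wooley \cite{W15a} had treated $u=v=1$, Brandes and Parsell \cite{BP} had required $s>\lfloor20v/3\rfloor+4u$ when $u\ge v$, and Brandes \cite{Bra} had required $s>6v+\lfloor14u/3\rfloor$ when $v\ge2u$. Very recently, Wooley \cite{W26} proved the main conjecture for Vinogradov's system with the linear equation removed. By the superposition argument of \cite{BP}, this yields the range $u\ge v$, and Wooley remarks in \cite[\S7]{W26} that it should also lead to improvements in \cite{Bra}. Theorem \ref{T1.1} settles all the remaining mixed cases, namely those with $2\le u<v$.

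For $u=0$ and $s>6v$, the Hasse principle is a theorem of Br\"udern and Wooley \cite{BW16}. Thus non-singular local solubility now implies non-trivial integral solubility of \eqref{1.1} whenever the matrices are highly non-singular and $s>6v+4u$. We do not obtain the asymptotic formula for $u=0$, a problem which includes that of a single cubic equation in seven variables.

Our main task is to estimate mean values. Let $\br=(r_1,\ldots,r_k)$ be a tuple of non-negative integers, and put $K=r_1+2r_2+\ldots+kr_k$. Given highly non-singular matrices $C^{(l)}=(c_{i,j}^{(l)})$ of format $r_l\times s$, let $I_{s,\br}(X)$ count the integral solutions $\bx,\by\in[-X,X]^s$ of
\[
\sum_{j=1}^s c_{i,j}^{(l)}(x_j^l-y_j^l)=0\qquad(1\le i\le r_l,\ 1\le l\le k).
\]
Following \cite{BrW}, we say that \emph{the main conjecture holds for $\br$} if
\begin{equation}\label{1.2}
I_{s,\br}(X)\ll X^\eps(X^s+X^{2s-K})
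\end{equation}
for every $s$ and all such matrices. Superposition, applied to Vinogradov's mean value theorem and to \cite{W26}, proves this when $r_2\ge r_3\ge\ldots\ge r_k$. That range contains the conditional Theorems 1.2 and 1.3 of \cite{BrW}. Each of the next three theorems goes outside it. In the first, the numbers of linear and cubic equations may be arbitrarily large.

\begin{theorem}\label{T1.2}
Let $k\ge3$ and $r_2\ge1$. If $k\ge4$, suppose also that
\[
\min\{r_2,r_3\}\ge r_4\ge\ldots\ge r_k.
\]
Then the main conjecture holds for $\br$.
\end{theorem}

In degree three, two linear equations can take the place of the quadratic one.

\begin{theorem}\label{T1.3}
The main conjecture holds for $(r_1,0,r_3)$ whenever $r_1\ge2$.
\end{theorem}

Together these results reduce the whole of the conjecture in degree three to two classical problems.

\begin{corollary}\label{C1.4}
Let $k=3$. Then \eqref{1.2} holds except possibly when $r_2=0$, $r_1\le1$, $r_3\ge1$ and $s=K$. In the exceptional cases $r_1=0$ and $r_1=1$, it follows for every $r_3$ from the respective conjectural bounds
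\[
\int_0^1\Bigl|\sum_{|x|\le X}e(\alpha x^3)\Bigr|^6\d\alpha\ll X^{3+\eps},\qquad
\int_0^1\!\!\int_0^1\Bigl|\sum_{|x|\le X}e(\alpha x^3+\beta x)\Bigr|^8\d\alpha\d\beta\ll X^{4+\eps}.
\]
\end{corollary}

When quadratic equations are sufficiently numerous, no condition is needed on the pattern of the other degrees.

\begin{theorem}\label{T1.5}
Let $k\ge3$, and suppose that $r_2\ge k(k+1)r_l$ for every $l\ne2$. Then the main conjecture holds for $\br$.
\end{theorem}

To state the Diophantine consequences, let $N_{s,\br}(X)$ count the integral solutions $\bx\in[-X,X]^s$ of
\begin{equation}\label{1.3}
\sum_{j=1}^s c_{i,j}^{(l)}x_j^l=0\qquad(1\le i\le r_l,\ 1\le l\le k).
\end{equation}

\begin{theorem}\label{T1.6}
Let $k\ge2$, and suppose that the main conjecture holds for $\br\ne\mathbf0$, as it does under the hypotheses of Theorem \ref{T1.2}, \ref{T1.3} or \ref{T1.5}. If $s\ge2K+1$ and the matrices $C^{(l)}$ are highly non-singular, then
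\[
N_{s,\br}(X)=\calC X^{s-K}+O(X^{s-K-\delta})
\]
for some $\calC\ge0$ and $\delta>0$. One has $\calC>0$ when \eqref{1.3} has a non-singular solution over $\R$ and over every $\Q_p$.
\end{theorem}

Theorem \ref{T1.1} is the case $\br=(0,u,v)$. As another example, $v$ equations of degree $k$ together with $u\ge k(k+1)v$ quadratic equations require only $2kv+4u+1$ variables. Theorems \ref{T1.3} and \ref{T1.5} do not depend on the new results of \cite{W26}.

The central tool is Theorem \ref{T3.3}, a bilinear estimate for systems of cubic and linear equations in which two of the exponential sums are replaced by arbitrary square-integrable functions. It develops the complification method of Br\"udern and Wooley \cite{BW16}, which Brandes \cite{Bra} first applied to mixed systems. Since the two functions are arbitrary, they can carry the quadratic variable in the proof of Theorem \ref{T1.2}, and they can be restricted to minor arcs in the proof of Theorem \ref{T1.3}. Theorem \ref{T1.5} has a different source. Quadratic equations in general position give a surplus saving wherever the exponential sums have intermediate size, and this pays for the equations of other degrees.

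\medskip\noindent\textbf{Notation.}
The number $X$ is large, and statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $\eps$, $k$ and the coefficient matrices. We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. Every torus carries its Haar probability measure, and $\oint$ denotes integration over the whole torus.

\section{Preliminaries}\label{S2}
For $\btet\in\T^k$, put
\[
f(\btet)=\sum_{|x|\le X}e(\theta_1x+\ldots+\theta_kx^k)\quad\text{and}\quad
\nu(\btet)=X^{-1}|f(\btet)|^2.
\]
A \emph{system of type $\br$} with $n$ columns is a family of highly non-singular integral matrices $C^{(l)}$ of format $r_l\times n$. We attach to it the linear forms
\[
\gamma_j^{(l)}=\sum_{i=1}^{r_l}c_{i,j}^{(l)}\alpha_i^{(l)},\qquad
\bgam_j=(\gamma_j^{(1)},\ldots,\gamma_j^{(k)}).
\]
Let $r=r_1+\ldots+r_k$. As $\balp$ runs over $\T^r$, each $\bgam_j$ is uniformly distributed on
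\[
\T_\br=\{\btet\in\T^k:\theta_l=0\text{ whenever }r_l=0\}.
\]
Fourier coefficients and $L^p$-norms are taken on this torus. Define
\[
\Lam_\br(F_1,\ldots,F_n)=\oint F_1(\bgam_1)\cdots F_n(\bgam_n)\d\balp.
\]
If one $F_j$ is integrable and the others are trigonometric polynomials, then
\begin{equation}\label{2.1}
\Lam_\br(F_1,\ldots,F_n)=\sum_\bh\widehat F_1(\bh_1)\cdots\widehat F_n(\bh_n),
\end{equation}
where the sum is over the frequencies $\bh_j=(h_j^{(l)})$ of $\T_\br$ satisfying
\begin{equation}\label{2.2}
\sum_{j=1}^nc_{i,j}^{(l)}h_j^{(l)}=0\qquad(1\le i\le r_l,\ 1\le l\le k).
\end{equation}

We write $\nu^{[t]}$ for a list of $t$ copies of $\nu$, so that $I_{s,\br}(X)=X^s\Lam_\br(\nu^{[s]})$. A highly non-singular matrix can always be enlarged by a further column. Since $\widehat\nu\ge0$ and $\widehat\nu(\mathbf0)\ge1$, this does not decrease the mean value. Also $\nu\ll X$. The main conjecture for $\br$ is therefore equivalent to the bound
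\begin{equation}\label{2.3}
\Lam_\br(\nu^{[K]})\ll X^\eps
\end{equation}
for all systems of type $\br$ with $K$ columns.

Two further operations preserve high non-singularity (see \cite[Lemma 2.1]{BW16}). We may \emph{delete} a column. We may also \emph{contract} it: use row operations to obtain an integral matrix in which that column has just one non-zero entry, and remove the row and column of this entry. Contracting the same column in each non-empty matrix of a system of type $\br$ gives a system of type $\br'$, where $r_l'=\max\{r_l-1,0\}$.

The matrices are suppressed in our notation. A mean value on the right of an inequality may stand for a sum over boundedly many systems of the indicated type, derived from the original one by deleting, contracting and permuting columns.

For a trigonometric polynomial $F$, let $F^\sharp$ be the one with coefficients $|\widehat F|$.

\begin{lemma}\label{L2.1}
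If $\Psi$ is integrable and $F_2,\ldots,F_n$ are trigonometric polynomials on $\T_\br$, then
\[
|\Lam_\br(\Psi,F_2,\ldots,F_n)|\le\bigl(\sup|\widehat\Psi|\bigr)\Lam_{\br'}(F_2^\sharp,\ldots,F_n^\sharp).
\]
\end{lemma}

\begin{proof}
In a solution of \eqref{2.2}, the vectors $\bh_2,\ldots,\bh_n$ determine $\bh_1$, and they satisfy the equations obtained by contracting the first column. Now apply \eqref{2.1}. When $r_l=1$ no equation of degree $l$ survives, and the unrestricted summation over the $h_j^{(l)}$ amounts to setting $\theta_l=0$, as required.
\end{proof}

We quote Vinogradov's mean value theorem \cite{BDG,W19} and Wooley's theorem \cite[Theorem 1.1]{W26} in the following combined form. They are stated there for sums over $1\le x\le X$, and extend to $|x|\le X$ by the triangle inequality.

\begin{lemma}\label{L2.2}
Suppose that $L=\{l:r_l\ge1\}$ is equal to $\{1,\ldots,d\}$ or to $\{2,\ldots,d\}$, and let $m=\sum_{l\in L}l$. Then $\int_{\T_\br}\nu^m\d\btet\ll X^\eps$.
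\end{lemma}

The next lemma is the superposition principle of \cite[Theorem 2.1]{BP}. Here and later we use the inequalities
\begin{equation}\label{2.4}
z_1\cdots z_m\le\sum_iz_i^m\qquad\text{and}\qquad z_1\cdots z_m\le\sum_{i<j}(z_iz_j)^{m/2}
\end{equation}
for non-negative $z_i$. The second holds for $m\ge2$, as one sees by selecting the two largest factors.

\begin{lemma}\label{L2.3}
Let $\br$ be as in Lemma \ref{L2.2}. If the main conjecture holds for $\br'$, then it holds for $\br$.
\end{lemma}

\begin{proof}
The type $\br'$ has total degree $K-m$. By \eqref{2.4} and Lemmata \ref{L2.1} and \ref{L2.2},
\[
\Lam_\br(\nu^{[K]})\ll\Lam_\br(\nu^m,\nu^{[K-m]})\ll X^\eps\Lam_{\br'}(\nu^{[K-m]}).\qedhere
\]
\end{proof}

The conjecture is trivial for $\br=\mathbf0$. By Lemma \ref{L2.3}, it holds whenever only linear and quadratic equations occur.

\section{A bilinear estimate}\label{S3}
In this section $r_1=a$, $r_3=b$, and all other $r_l$ vanish. We write $\Lam_{a,b}$ and $\T_{a,b}$ for $\Lam_\br$ and $\T_\br$, and regard $\nu$ as a function of $(\theta_1,\theta_3)$. Put $a'=\max\{a-1,0\}$, and let $\mu=1$ if $a=0$ and $\mu=2$ if $a\ge1$. When $b\ge1$, a contraction lowers the total degree by $\mu+2$.

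Let $\frM$ be the set of $\theta\in\T$ with $\|q\theta\|\le X^{-2}$ for some natural number $q\le X$, and let $\frm$ be its complement. As in Br\"udern \cite[Lemma 2]{Bru}, we use a majorant whose Fourier coefficients are controlled by a divisor function. Put $\phi(\beta)=(1+X^3\|\beta\|)^{-1}$ and
\[
\Phi(\theta_3)=X^2\sum_{q\le X}q^{-1}\sum_{c=1}^q\phi(\theta_3-c/q).
\]
Choose coprime $c$ and $q$ with $1\le q\le X^2$ and $|q\theta_3-c|\le X^{-2}$, and write $\Delta=q+X^3|q\theta_3-c|$. Weyl's inequality \cite[Lemma 2.4 and \S2.8, Exercise 2]{Vau} gives
\[
\nu^2\ll X^{2+\eps}(\Delta^{-1}+X^{-1}+\Delta X^{-3}).
\]
On $\frm$ we have $X<\Delta\le2X^2$, while on $\frM$ we may take $q\le X$, whence $\Delta\le2X$. Thus, uniformly in $\theta_1$,
\begin{equation}\label{3.1}
\nu^2\ll X^{1+\eps}\quad(\theta_3\in\frm),\qquad\nu^2\ll X^\eps\Phi\quad(\theta_3\in\frM).
\end{equation}

\begin{lemma}\label{L3.1}
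Let $b\ge1$. The following hold on $\T_{a,b}$.

{\rm(i)} For $1\le m\le\mu$, the Fourier coefficients of $\nu^m$ are $O(1)$ at the origin and $O(X^{\eps-1})$ elsewhere.

{\rm(ii)} One has $\widehat\Phi(0)\ll X^\eps$, and all Fourier coefficients of $(\Phi-\widehat\Phi(0))\nu^{\mu-1}$ are $O(X^{\eps-1})$.
\end{lemma}

\begin{proof}
The equation $x^3-y^3=h$ forces $x=y$ when $h=0$, and otherwise has $O(|h|^\eps)$ solutions. This proves (i) for $m=1$. For $m=2$ we must count, after changing two signs, the solutions of
\[
x_1+\ldots+x_4=h_1,\qquad x_1^3+\ldots+x_4^3=h_3
\]
with $|x_i|\le X$. These satisfy
\begin{equation}\label{3.2}
3(x_1+x_2)(x_2+x_3)(x_3+x_1)=3h_1x_4^2-3h_1^2x_4+h_1^3-h_3.
\end{equation}
A value of $x_4$ gives $O(X^\eps)$ solutions if the right hand side is non-zero, and $O(X)$ solutions otherwise. Unless $h_1=h_3=0$, at most two values are of the second kind. The count is therefore $O(X^2)$ at the origin and $O(X^{1+\eps})$ elsewhere, and (i) follows.

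Next, we have
\[
\widehat\Phi(h)=X^2\widehat\phi(h)\card\{q\le X:q\mid h\},\qquad
\widehat\phi(h)\ll\min\{X^{-3}\log X,|h|^{-1}\}.
\]
Hence $\widehat\Phi(0)\ll\log X$. On treating $0<|h|\le X^4$ and $|h|>X^4$ separately, we also get $\widehat\Phi(h)\ll X^{\eps-1}$ for $h\ne0$. This proves (ii) for $\mu=1$. The case $\mu=2$ follows because $\sum_{h_3}\widehat\nu(h_1,h_3)\le3$ for each $h_1$.
\end{proof}

Let $\calP$ be the set of trigonometric polynomials $F(\theta_1,\theta_3)$ whose values and coefficients are all non-negative. Suppose that $b\ge1$ and that $\bF$ is a list of members of $\calP$. Lemmata \ref{L2.1} and \ref{L3.1} then give
\begin{align}
\Lam_{a,b}(\nu^m,\bF)&\ll\Lam_{a,b}(\bF)+X^{\eps-1}\Lam_{a',b-1}(\bF)\qquad(1\le m\le\mu),\label{3.3}\\
\Lam_{a,b}(\Phi\nu^{\mu-1},\bF)&\ll X^\eps\Lam_{a,b}(\nu^{[\mu-1]},\bF)+X^{\eps-1}\Lam_{a',b-1}(\bF).\label{3.4}
\end{align}
For $F\in\calP$, put
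\[
\|F\|_*=X^{-1}F(0,0)+\int_0^1F(0,\theta_3)\d\theta_3,
\]
and note that $\|\nu\|_*\ll1$. For $a=0$, the induction in the next lemma follows the pattern of \cite{BW02} and \cite[Lemma 2.4]{BW16}.

\begin{lemma}\label{L3.2}
Let $a,b,t\ge0$, and put $\eta=t+1-a-3b$. Uniformly for $F\in\calP$,
\[
\Lam_{a,b}(F,\nu^{[t]})\ll X^{\max\{1,\eta\}+\eps}\|F\|_*.
\]
If $b\ge1$ and $\eta\le-1$, then $\Lam_{a,b}(F,\nu^{[t]})\ll X^\eps\|F\|_*$.
\end{lemma}

\begin{proof}
Call $\eta$ the excess of the mean value, and use induction on $t$. When $t=0$, the mean value is at most $F(0,0)\le X\|F\|_*$. If also $b\ge1$, it is at most $\sum_h\widehat F(h,0)\le\|F\|_*$, the coefficients here being taken on $\T^2$.

Let $t\ge1$. If $a=b=0$, the mean value equals $F(0,0)\nu(0,0)^t\ll X^\eta\|F\|_*$. If $b=0$ and $a\ge1$, then $\nu$ has bounded mean on $\T_{a,0}$. Lemma \ref{L2.1} gives the bound $O(\Lam_{a-1,0}(F,\nu^{[t-1]}))$, and the excess is unchanged. We may therefore suppose that $b\ge1$.

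Suppose that $\eta\le-1$, and put $m=\min\{\mu,t\}$. By \eqref{2.4} and \eqref{3.3},
\[
\Lam_{a,b}(F,\nu^{[t]})\ll\Lam_{a,b}(F,\nu^{[t-m]})+X^{\eps-1}\Lam_{a',b-1}(F,\nu^{[t-m]}).
\]
The first mean value on the right has negative excess. The second has excess at most $1$, since either this excess is $\eta+2$ or $t-m=0$. Both terms are thus $O(X^\eps\|F\|_*)$.

If $\eta=0$, we estimate one factor $\nu$ by $O(X)$ and are left with excess $-1$.

Finally, let $\eta\ge1$, so that $t\ge a+3b\ge\mu+2$. Apply \eqref{2.4} to $\mu+1$ of the factors $\nu$. By \eqref{3.1} we have $\nu^{\mu+1}\ll X^\eps(X+\Phi)\nu^{\mu-1}$, and so \eqref{3.4} yields
\[
\Lam_{a,b}(F,\nu^{[t]})\ll X^{1+\eps}\Lam_{a,b}(F,\nu^{[t-2]})+X^{\eps-1}\Lam_{a',b-1}(F,\nu^{[t-\mu-1]}).
\]
The excesses on the right are $\eta-2$ and $\eta+1$. The first mean value is $O(X^{\eta-1+\eps}\|F\|_*)$, by the second assertion of the lemma if $\eta=1$, and by the first if $\eta\ge2$. The second mean value is $O(X^{\eta+1+\eps}\|F\|_*)$. This completes the induction.
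\end{proof}

We now convert Lemma \ref{L3.2} into an $L^2$-estimate by taking high powers of an operator. This is an operator form of the repeated use of Schwarz's inequality in \cite[\S3]{BW16}. The same device underlies the theorem of Krein and Lax on symmetric operators that are bounded in a second norm.

\begin{theorem}\label{T3.3}
Let $b\ge1$ and $0\le t\le a'+3(b-1)$. Let $\omega_1,\ldots,\omega_t$ be trigonometric polynomials on $\T_{a,b}$ with $|\widehat\omega_j|\le\widehat\nu$. Then, uniformly in the $\omega_j$ and in $F,G\in L^2(\T_{a,b})$,
\[
\Lam_{a,b}(F,G,\omega_1,\ldots,\omega_t)\ll X^\eps\|F\|_2\|G\|_2.
\]
\end{theorem}

\begin{proof}
For frequencies $\bm,\bn$ of $\T_{a,b}$, let $T(\bm,\bn)$ be the sum of $\widehat\nu(\bh_3)\cdots\widehat\nu(\bh_{t+2})$ over the solutions of \eqref{2.2} with $\bh_1=\bn$ and $\bh_2=\bm$. The matrix $T$ is non-negative. Each of its rows and columns has finite support, because any one $\bh_j$ is determined by the others. By \eqref{2.1} and the density of trigonometric polynomials in $L^2$, it suffices to prove that $T$ has norm $O(X^\eps)$ on $\ell^2$.

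Let $T$ act on trigonometric polynomials on $\T_{a,b}$ through their coefficients. When $a=0$, we regard these as functions on $\T^2$ that are independent of $\theta_1$. Then
\[
\int_{\T_{a,b}}(TF)(-\btet)G(\btet)\d\btet=\Lam_{a,b}(F,G,\nu^{[t]}).
\]
Let $F\in\calP$. The right hand side is non-negative whenever $G\ge0$, and it follows that $TF\in\calP$.

The number $(TF)(0,0)$ is the sum of $\widehat F(\bh_1)\widehat\nu(\bh_3)\cdots\widehat\nu(\bh_{t+2})$ over all solutions of \eqref{2.2}. Contracting the second column as in Lemma \ref{L2.1}, we find that
\[
(TF)(0,0)\le\Lam_{a',b-1}(F,\nu^{[t]})\ll X^{1+\eps}\|F\|_*.
\]
Here we used Lemma \ref{L3.2} with excess at most $1$. The integral of $(TF)(0,\theta_3)$ is the same sum restricted to $h_2^{(3)}=0$. This time we delete the second column of the cubic matrix, and contract that of the linear matrix if there is one. The excess is now at most $-2$, and hence
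\[
\int_0^1(TF)(0,\theta_3)\d\theta_3\le\Lam_{a',b}(F,\nu^{[t]})\ll X^\eps\|F\|_*.
\]
Thus there is a number $B\ll X^\eps$, independent of $F$, with $\|TF\|_*\le B\|F\|_*$. Interchanging the first two columns replaces $T$ by its transpose $T'$, so we may suppose that $T'$ preserves $\calP$ and obeys the same bound.

Fix $X$, and let $T_R$ be the finite submatrix of $T$ with $|\bm|,|\bn|\le R$. Take $F\in\calP$ to be a multiple of a Fej\'er kernel on $\T_{a,b}$ with $\widehat F(\bn)\ge1$ for $|\bn|\le R$. Since all entries are non-negative, the operator norm of $T_R$ satisfies
\[
\|T_R\|^{2N}\le\tr\bigl((T_R'T_R)^N\bigr)\le\bigl((T'T)^NF\bigr)(0,0)\le XB^{2N}\|F\|_*
\]
for every natural number $N$. On taking roots and letting $N\to\infty$, we obtain $\|T_R\|\le B$. As $R$ is arbitrary, the theorem follows.
\end{proof}

\section{The underlying mean values}\label{S4}
We first treat systems that contain a quadratic equation.

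\begin{proof}[Proof of Theorem \ref{T1.2}]
The hypotheses ensure that $\br$ is as in Lemma \ref{L2.2}, and if $r_2\ge2$ they are inherited by $\br'$. By Lemma \ref{L2.3} and induction, we may suppose that $r_2=1$. If $r_3=0$, only linear and quadratic equations occur. We therefore suppose that $b=r_3\ge1$, and put $a=r_1$. Now $r_l\le1$ for all $l\notin\{1,3\}$, so that, with $m$ as in Lemma \ref{L2.2},
\[
K-m=a'+3(b-1).
\]
By \eqref{2.4}, it suffices to estimate $\Lam_\br(\nu^{m/2},\nu^{m/2},\nu^{[K-m]})$.

Let $\bbet$ consist of the variables $\alpha_1^{(l)}$ with $l\notin\{1,3\}$ and $r_l=1$. For fixed $\bbet$, consider the functions
\[
\omega_j(\theta_1,\theta_3)=\nu(\theta_1,\gamma_j^{(2)},\theta_3,\gamma_j^{(4)},\ldots,\gamma_j^{(k)})
\]
on $\T_{a,b}$. The fixed coordinates only attach unimodular weights to the terms of $f$, so $|\widehat\omega_j|\le\widehat\nu$ on this torus. We apply Theorem \ref{T3.3} for each $\bbet$, and then Schwarz's inequality, to obtain
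\[
\Lam_\br(\nu^{m/2},\nu^{m/2},\nu^{[K-m]})
\ll X^\eps\oint\|\omega_1^{m/2}\|_2\|\omega_2^{m/2}\|_2\d\bbet
\le X^\eps\int_{\T_\br}\nu^m\d\btet.
\]
In the last step we used the fact that the coefficients $c_{1,j}^{(l)}$ are non-zero when $r_l=1$. Lemma \ref{L2.2} now gives \eqref{2.3}.
\end{proof}

For the rest of this section we return to the notation of \S\ref{S3}. Define $G$ on $\T_{1,1}$ to be $\nu^3$ when $\theta_3\in\frm$, and $0$ otherwise. The second estimate of the next lemma is due to Wooley \cite{W15b}. We include a short proof for our choice of arcs.

\begin{lemma}\label{L4.1}
One has $\|\nu^3\|_1\ll X^\eps$ and $\|G\|_2^2\ll X^{1+\eps}$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{L3.2} with $a=b=1$, $t=2$ and $F=\nu$. For the second, put
\[
f^*(\theta_1,\theta_2,\theta_3)=\max_I\Bigl|\sum_{y\in I}e(\theta_1y+\theta_2y^2+\theta_3y^3)\Bigr|,
\]
where $I$ runs over the subintervals of $[-2X,2X]$. Completing the sum with a linear phase costs a factor $O(\log X)$ in the $L^{12}$-norm, so Vinogradov's mean value theorem gives $\int_{\T^3}(f^*)^{12}\d\btet\ll X^{6+\eps}$.

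Let $z$ be an integer with $1\le z\le X/3$. The substitution $x=y+z$ and partial summation show that
\[
f(\theta_1,0,\theta_3)\ll f^*(\theta_1+3z^2\theta_3,\theta_2,\theta_3)
\quad\text{whenever}\quad\|\theta_2-3z\theta_3\|\le\tfrac12X^{-2}.
\]
For $\theta_3\in\frm$, these arcs of values of $\theta_2$ are disjoint as $z$ varies, and their total length is $\gg X^{-1}$. Consequently
\[
\int_\frm\int_0^1|f(\theta_1,0,\theta_3)|^{12}\d\theta_1\d\theta_3\ll X\int_{\T^3}(f^*)^{12}\d\btet\ll X^{7+\eps},
\]
and the lemma follows on dividing by $X^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
Put $a=r_1\ge2$ and $b=r_3$, so that $K=a+3b$. We may suppose that $b\ge1$.

First let $b=1$, and write $A_m(\theta_3)=\int_0^1\nu^m\d\theta_1$. If $z_1\ge\ldots\ge z_K\ge0$, then $z_1\cdots z_K\le z_1^3z_2^2z_3\cdots z_a$. Any $a$ of the forms $\gamma_j^{(1)}$ are independent, and $A_1\le3$. It therefore suffices to estimate
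\[
\int_0^1A_3(c_1\alpha)A_2(c_2\alpha)\d\alpha
\]
for non-zero integers $c_1$ and $c_2$. By \eqref{3.2} with $h_1=0$, the Fourier coefficients of $A_2$ are $O(1)$ at $0$ and $O(X^{\eps-2})$ elsewhere. Those of $A_3$ are non-negative, so the integral is $O(\|\nu^3\|_1+X^{\eps-2}A_3(0))$. Since $A_3(0)\ll X^2$, Lemma \ref{L4.1} gives \eqref{2.3}.

Now let $b\ge2$, so that $K\ge8$. Select a largest factor $\nu(\bgam_j)$ among $j=1,2,3$, and another among $j=4,5,6$. If both selected indices have $\gamma_j^{(3)}\in\frm$, we bound the product over each triple by the corresponding value of $G$. Otherwise \eqref{3.1} bounds the product over one triple by a value of $O(X^\eps\Phi\nu)$, and we leave the other triple unchanged. Hence
\begin{equation}\label{4.1}
\Lam_{a,b}(\nu^{[K]})\ll\Lam_{a,b}(G,G,\nu^{[K-6]})+X^\eps\Lam_{a,b}(\Phi\nu,\nu^{[K-3]}).
\end{equation}
By \eqref{3.4}, the last term is
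\[
\ll X^\eps\Lam_{a,b}(\nu^{[K-2]})+X^{\eps-1}\Lam_{a-1,b-1}(\nu^{[K-3]}).
\]
The excesses here are $-2$ and $1$, so this is $O(X^\eps)$ by Lemma \ref{L3.2}.

For the first term in \eqref{4.1}, we prove by induction that
\begin{equation}\label{4.2}
\Lam_{a,b}(G,G,\nu^{[t]})\ll X^\eps\qquad(0\le t\le K-6).
\end{equation}
Since $a\ge2$ and $b\ge2$, the points $\bgam_1$ and $\bgam_2$ are independently distributed. For $t=0$ the mean value is thus $\|G\|_1^2\ll X^\eps$.

For $t\ge1$, put $m=\min\{2,t\}$, and use \eqref{2.4} to replace $m$ factors by a single factor $\nu^m$. Write $\nu^m=c+\Psi$, where $c$ is its mean. The constant $c\ll1$ contributes $O(X^\eps)$ by the inductive hypothesis. Also $t-m\le K-8=(a-2)+3(b-2)$, and $\T_{a-1,b-1}=\T_{a,b}$. For any trigonometric polynomial $H$, Lemmata \ref{L2.1} and \ref{L3.1}(i) and Theorem \ref{T3.3} therefore give
\[
\Lam_{a,b}(H,H,\Psi,\nu^{[t-m]})\ll X^{\eps-1}\Lam_{a-1,b-1}(H^\sharp,H^\sharp,\nu^{[t-m]})\ll X^{2\eps-1}\|H\|_2^2.
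\]
By approximation in $L^2$, the outer estimate holds also for $H=G$. Lemma \ref{L4.1} now yields \eqref{4.2}, and \eqref{2.3} follows from \eqref{4.1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.4}]
In view of Theorems \ref{T1.2} and \ref{T1.3}, we may suppose that $\br=(a,0,b)$ with $a\le1$ and $b\ge1$. Lemma \ref{L3.2}, with $F=\nu$ and $\eta=s-K$, proves \eqref{1.2} for $s\ne K$. Put $m=a+3$, so that $K-m=3(b-1)$. Then \eqref{2.4} and Theorem \ref{T3.3} give $\Lam_{a,b}(\nu^{[K]})\ll X^\eps\|\nu^m\|_1$, which is the remaining assertion.
\end{proof}

\section{Systems with many quadratic equations}\label{S5}
The saving behind Theorem \ref{T1.5} is supplied by the following lemma.

\begin{lemma}\label{L5.1}
Let $\Lam$ be the mean value attached to a single highly non-singular $2p\times3p$ matrix, and let $Y\ge1$. Suppose that $F_1,\ldots,F_{2p}$ are bounded measurable functions on $\T$ with
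\[
\|F_j\|_1\ll X^\eps Y^{-1}\quad\text{and}\quad\|F_j\|_2\ll X^\eps.
\]
Suppose that $F_{2p+1},\ldots,F_{3p}$ are trigonometric polynomials whose coefficients are $O(1)$ at $0$ and $O(X^{\eps-1})$ elsewhere. Then
\[
\Lam(F_1,\ldots,F_{3p})\ll X^\eps(Y^{-2}+X^{-1})^p.
\]
\end{lemma}

\begin{proof}
The first $2p$ linear forms are independent, so \eqref{2.1} remains valid, as one sees by expanding the last $p$ factors. By high non-singularity, any $p$ coordinates determine a solution $\bh$ of \eqref{2.2}.

Consider the solutions for which $\{j>2p:h_j\ne0\}$ is a given set, of size $\sigma$ say. Choose disjoint sets $S_1,S_2\subseteq\{1,\ldots,2p\}$ of size $\sigma$. Since $p-\sigma$ other coordinates vanish, each of $(h_j)_{j\in S_1}$ and $(h_j)_{j\in S_2}$ determines $\bh$. Cauchy's inequality and Parseval's identity therefore show that
\[
\sum_\bh\prod_{j\in S_1\cup S_2}|\widehat F_j(h_j)|\le\prod_{j\in S_1\cup S_2}\|F_j\|_2\ll X^\eps.
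\]
For the other $2(p-\sigma)$ indices $j\le2p$ we use $|\widehat F_j|\le\|F_j\|_1$. The solutions considered thus contribute $O(X^{\eps-\sigma}Y^{-2(p-\sigma)})$, and the lemma follows on summing over the possible sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.5}]
Put $\kappa=k(k+1)/2$ and $R_0=\max_{l\ne2}r_l$. We may suppose that $R_0\ge1$. Write $r_2=R+2p$ with $R\in\{R_0,R_0+1\}$. The hypothesis $r_2\ge2\kappa R_0$ gives $p\ge(\kappa-1)R_0$. For $1\le j\le R$, put
\[
L_j=\{l:r_l\ge j\}\quad\text{and}\quad m_j=\sum_{l\in L_j}l.
\]
Then $2\in L_j$ and $K=m_1+\ldots+m_R+4p$. With $n=R+3p$, we have
\begin{equation}\label{5.1}
K-n=p+\sum_{j=1}^R(m_j-1).
\end{equation}

Divide the integral in \eqref{2.3} according to the order of the numbers $\nu(\bgam_j)$, and relabel so that they decrease. Subdivide according to the power of two $Y$ with $Y\le1+\nu(\bgam_n)<2Y$. There are $O(\log X)$ parts, and $1\le Y\le10X$. Let $F$ equal $\nu$ where $1+\nu\ge Y$, and $0$ elsewhere. It suffices to show that
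\begin{equation}\label{5.2}
Y^{K-n}\Lam_\br(F^{[R+2p]},\nu^{[p]})\ll X^\eps.
\end{equation}
A non-singular integral linear substitution preserves Haar measure on a torus. We may therefore assume that $\gamma_j^{(l)}=d_l\alpha_j^{(l)}$ for $j\le r_l$, with non-zero integers $d_l$. For $j\le R$, the point $\bgam_j$ then depends only on the variables $\alpha_i^{(l)}$ with $i\le j$.

We first integrate over the $2p$ variables $\alpha_i^{(2)}$ with $i>R$. As a function of $\theta_2$ alone, with the other coordinates fixed arbitrarily, $\nu$ has Fourier coefficients supported on $|h|\le X^2$. By the divisor estimate for $x^2-y^2=h$, these are $O(1)$ at $0$ and $O(X^{\eps-1})$ elsewhere. Hence
\begin{equation}\label{5.3}
\int_0^1F^2\d\theta_2\ll X^\eps\quad\text{and}\quad
\int_0^1F\d\theta_2\le Y^{-1}\int_0^1\nu(1+\nu)\d\theta_2\ll X^\eps Y^{-1}.
\end{equation}
These bounds are unaffected by translation. We apply Lemma \ref{L5.1} to the matrix obtained from the first $n$ columns of $C^{(2)}$ by contracting the first $R$. It shows that the integral of the last $3p$ factors is $O(X^\eps(Y^{-2}+X^{-1})^p)$, uniformly in the remaining variables.

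Next we integrate over $(\alpha_j^{(l)})_{l\in L_j}$ for $j=R,R-1,\ldots,1$ in turn. The mean of $|f|^{2\kappa}$ over the coordinates in $L_j$, with the others fixed, is at most the number of solutions of
\[
\sum_{i=1}^\kappa(x_i^l-y_i^l)=0\qquad(l\in L_j)
\]
with $|x_i|,|y_i|\le X$. The corresponding sums with $l\notin L_j$ together take $O(X^{\kappa-m_j})$ sets of values. Each set arises $O(X^{\kappa+\eps})$ times, by Vinogradov's mean value theorem and the triangle inequality. Since $F\le Y^{1-\kappa}(1+\nu)^\kappa$, we deduce from this and \eqref{5.3} that the $j$-th integration contributes
\[
\ll X^\eps\min\{Y^{-1},Y^{1-\kappa}X^{\kappa-m_j}\}.
\]

By \eqref{5.1}, the left hand side of \eqref{5.2} is therefore
\[
\ll X^\eps\Bigl(\frac1Y+\frac YX\Bigr)^p\prod_{j=1}^R\min\bigl\{Y^{m_j-2},(X/Y)^{\kappa-m_j}\bigr\}.
\]
Put $Z=\min\{Y,10X/Y\}\ge1$. As $2\le m_j\le\kappa$, each factor in the product is $O(Z^{\kappa-2})$. The factor with $j=R_0+1$, if present, is at most $1$, because then $m_j=2$. The whole expression is thus $O(X^\eps Z^{(\kappa-2)R_0-p})=O(X^\eps)$, which proves \eqref{5.2}.
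\end{proof}

\section{The Hardy--Littlewood method}\label{S6}
It remains to prove Theorem \ref{T1.6}, whose hypotheses we now assume. By orthogonality, $N_{s,\br}(X)=\oint f(\bgam_1)\cdots f(\bgam_s)\d\balp$. For any set $\calJ$ of $2K$ indices, Schwarz's inequality and the main conjecture give
\begin{equation}\label{6.1}
\oint\prod_{j\in\calJ}|f(\bgam_j)|\d\balp\ll X^{K+\eps}.
\end{equation}
Since $C^{(l)}$ has rank $r_l$, we can fix a natural number $D$ such that every $D\alpha_i^{(l)}$ is an integral linear combination of the forms $\gamma_j^{(l)}$.

Put $Q=X^{1/(6r)}$. Let $\frN$ be the union of the disjoint boxes given by
\begin{equation}\label{6.2}
\alpha_i^{(l)}=a_i^{(l)}/q+\beta_i^{(l)}X^{-l},\qquad\bbet\in[-Q,Q]^r,
\end{equation}
where $1\le\ba\le q\le Q$ and $(q,\ba)=1$. Let $\frn=\T^r\setminus\frN$.

\begin{lemma}\label{L6.1}
For some $\delta>0$, one has $\int_\frn|f(\bgam_1)\cdots f(\bgam_s)|\d\balp\ll X^{s-K-\delta}$.
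\end{lemma}

\begin{proof}
We use the following form of Weyl's inequality, obtained by applying \cite[Theorem 1.6]{W12} to the sums over positive and negative $x$. For each $\xi>0$ there is a $\tau>0$ such that, if $X$ is large and $|f(\btet)|\ge3X^{1-\tau}$, then some natural number $q\le X^\xi$ satisfies $\|q\theta_l\|\le X^{\xi-l}$ for $1\le l\le k$.

Take $\xi=1/(7rs)$, and suppose that $|f(\bgam_j)|\ge3X^{1-\tau}$ for every $j$. Let $q$ be $D$ times the product of the resulting $s$ denominators. Then $q\ll X^{s\xi}$ and $\|q\alpha_i^{(l)}\|\ll X^{s\xi-l}$, whence $\balp\in\frN$. At each point of $\frn$, therefore, some factor is less than $3X^{1-\tau}$. We apply \eqref{6.1} to $2K$ of the other factors and estimate the rest trivially, obtaining the bound $O(X^{s-K-\tau+\eps})$.
\end{proof}

For the major arcs, write
\[
S_j=q^{-1}\sum_{x=1}^qe\Bigl(\sum_l\gamma_j^{(l)}(\ba/q)x^l\Bigr),\qquad
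V_j=\int_{-1}^1e\Bigl(\sum_l\gamma_j^{(l)}(\bbet)z^l\Bigr)\d z,
\]
and put
\[
\frS(Q)=\sum_{q\le Q}\ \sum_{\substack{1\le\ba\le q\\(q,\ba)=1}}S_1\cdots S_s,\qquad
\frJ(Q)=\int_{[-Q,Q]^r}V_1\cdots V_s\d\bbet.
\]
On the box \eqref{6.2} we have $f(\bgam_j)=XS_jV_j+O(Q^2)$, by \cite[Theorem 7.2]{Vau}. The measure of $\frN$ is $O(Q^{2r+1}X^{-K})$, and hence
\begin{equation}\label{6.3}
\int_\frN f(\bgam_1)\cdots f(\bgam_s)\d\balp=X^{s-K}\bigl(\frS(Q)\frJ(Q)+O(X^{-1/6})\bigr).
\end{equation}
We deduce the convergence of both factors from the mean value estimate itself. This idea comes from Heath-Brown and Skorobogatov \cite{HBS}, and is applied to the singular integral in \cite[Lemma 6.2]{BrW}.

\begin{lemma}\label{L6.2}
The series $\frS=\lim\frS(Q)$ and the integral $\frJ=\lim\frJ(Q)$ converge absolutely, with tails $O(Q^{-\delta})$ for some $\delta>0$.
\end{lemma}

\begin{proof}
For a set $\calJ$ of $2K$ indices, define $\frS_\calJ(Q)$ and $\frJ_\calJ(Q)$ as above, but with the products $\prod_{j\in\calJ}|S_j|$ and $\prod_{j\in\calJ}|V_j|$. The computation giving \eqref{6.3}, combined with \eqref{6.1} for $X=Q^{6r}$, shows that $\frS_\calJ(Q)\frJ_\calJ(Q)\ll Q^\eps$ for all large $Q$. Both factors are $\gg1$, as one sees from the term $q=1$ and from a neighbourhood of $\bbet=\mathbf0$. Each is therefore $O(Q^\eps)$.

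Let $(q,\ba)=1$, and let $q_j$ be the least common denominator of the coordinates of $\bgam_j(\ba/q)$. Then $q$ divides $Dq_1\cdots q_s$, so $q_j\gg q^{1/s}$ for some $j$. Likewise $|\bgam_j(\bbet)|\gg|\bbet|$ for some $j$. The estimates $S_j\ll q_j^{\eps-1/k}$ and $V_j\ll(1+|\bgam_j(\bbet)|)^{-1/k}$ of \cite[Theorems 7.1 and 7.3]{Vau} thus give
\[
\min_j|S_j|\ll q^{-1/(2ks)}\quad\text{and}\quad\min_j|V_j|\ll(1+|\bbet|)^{-1/k}.
\]
As $s\ge2K+1$, we may take out the smallest factor and retain $2K$ others. The ranges $Q<q\le2Q$ and $Q<|\bbet|\le2Q$ then contribute $O(Q^{\eps-1/(2ks)})$, even with absolute values inserted. Summing over dyadic ranges completes the proof.
\end{proof}

Lemmata \ref{L6.1} and \ref{L6.2} and \eqref{6.3} give the asymptotic formula of Theorem \ref{T1.6}, with $\calC=\frS\frJ$. By multiplicativity, $\frS$ is the absolutely convergent product of the densities
\[
\chi_p=\lim_{h\to\infty}p^{h(r-s)}M(p^h)\ge0,
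\]
where $M(q)$ counts the solutions of \eqref{1.3} modulo $q$. A non-singular $p$-adic solution can be scaled into $\Z_p^s$, and Hensel's lemma then gives $\chi_p>0$. If such a solution exists for every $p$, it follows that $\frS>0$.

Finally, consider the image of Lebesgue measure on $[-1,1]^s$ under the $r$ forms in \eqref{1.3}. Its Fourier transform $V_1\cdots V_s$ is integrable, so it has a continuous non-negative density, whose value at the origin is $\frJ$. A non-singular real solution can be scaled into $(-1,1)^s$. The implicit function theorem then bounds the density below by a positive constant near the origin, whence $\frJ>0$. This completes the proof of Theorem \ref{T1.6}, and with it that of Theorem \ref{T1.1}.

\end{document}
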